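\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\X}{{\cal X}}
\newcommand{\T}{{\cal T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{Exponentially localized skyrmions of the Myrzakulov-I spin model:
Linearization, lifespan and the sign of the topological charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy problem for the Myrzakulov-I equation, a non-isospectral (2+1)
dimensional Heisenberg model, is studied. For spin fields decaying on one
side, the equation is shown to be equivalent to a linear one. This gives a
necessary and sufficient condition for solvability on a given time interval,
with no assumption on the spectrum. For every topological charge $Q\ge0$,
solutions are constructed which are smooth for all $t\ge0$ and in which the
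spin itself is exponentially localized in all directions. Localized solutions
with $Q<0$ are shown to have a finite lifespan, which is bounded with the
optimal constant. For generic parameters, the new solutions split at large
times into $Q$ breaking solitons.
\end{abstract}

\newpage
For the continuum Heisenberg chain, the equivalence with the nonlinear
Schr\"odinger equation (NLSE) and the inverse scattering transform (IST) give
a detailed picture of localized spin excitations [1,2]. In the plane a
localized spin field also has a topological charge, and one would like to know
which charges an integrable evolution can carry. Multivortex solutions of the
Ishimori equation have been known since its introduction [3]. Much less is
known for the non-isospectral extension of the chain, the Myrzakulov-I (M-I)
equation
$$ \vec S_t=(\vec S\wedge\vec S_y+u\vec S)_x, \eqno(1a) $$
$$ u_x=-\vec S\cdot(\vec S_x\wedge\vec S_y). \eqno(1b) $$
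Here $\vec S=(S_1,S_2,S_3)$ is a unit vector in $\mathbb R^3$, and the charge is
$$ Q=\frac1{4\pi}\iint\vec S\cdot(\vec S_x\wedge\vec S_y)\,dx\,dy. \eqno(2) $$

Myrzakulov, Vijayalakshmi, Nugmanova and Lakshmanan [4] showed that eq.(1) is
geometrically and gauge equivalent to the (2+1) dimensional NLSE of Calogero,
Zakharov and Strachan [5--7]. They presented line and curved solitons, induced
dromions in which only the potential $u$ is localized, and breaking solitons
(in the sense of [8]) in which the spin decays algebraically. The sequel [9]
lists as open problems the existence of other localized coherent structures
and the classification of solitons by their charge. Further explicit solutions
have since been obtained by Darboux transformations [10] and by Cauchy
matrices [11]. We know of no earlier solution with $Q\ne0$ whose spin is
exponentially localized, and of no earlier criterion for solvability of the
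Cauchy problem.

In this letter we show that the charges carried by localized solutions for all
$t\ge0$ are exactly the nonnegative integers, and that each of them is realized
with exponential localization. To state the results, let $\X$ be the space of
smooth functions on the plane whose derivatives of all orders are
$O((1+|x|+|y|)^{-k})$ for every $k$ on every half plane $x\ge x_0$. For
functions of time we require this of the $t$-derivatives also, locally
uniformly in $t$. With $\vec S_\infty=(0,0,1)$, a spin field is called
{\it one-sided} if $\vec S-\vec S_\infty\in\X$, and {\it localized} if the same
bounds hold in the whole plane. The constant of integration in (1b) is fixed by
$$ u=\int_x^\infty\vec S\cdot(\vec S_x\wedge\vec S_y)\,dx'. \eqno(3) $$
The convention $u(-\infty)=0$ is reached by $(x,y,u)\to(-x,-y,-u)$, which
preserves $Q$. We prove the following.

\medskip
(A) {\it There is a bijection $\vec S\mapsto f$ from the one-sided spin fields
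onto the complex functions in $\X$, under which eq.(1) is equivalent to
$$ if_t=f_{xy}. \eqno(4) $$
Let $\hat f_0(x,p)=\int f(x,y,0)e^{-ipy}dy$. A one-sided solution with the
given initial value exists on $[0,T]$ if and only if, as a function of $(x,p)$,
$$ \hat f_0(x+pT,p)\in\X, \eqno(5) $$
and it is then unique.}

\medskip
(B) {\it Put $N(t)=\iint(1-S_3)\,dx\,dy$. If a localized solution with $Q<0$
exists on $[0,T]$, then
$$ T<\frac{N(0)}{4\pi|Q|}. \eqno(6) $$
For each $Q<0$, the constant $4\pi$ cannot be increased.}

\medskip
(C) {\it For every $n\ge0$ and any points $w_j=\xi_j+i\eta_j$, $\eta_j>0$,
$j=1,\dots,n$, the integral (26) below defines a solution of eq.(1) with $Q=n$
which is smooth for all $t\ge0$. For each $T$ there are $\epsilon,c>0$ such
that all derivatives satisfy}
$$ |\partial^\gamma(\vec S-\vec S_\infty)|\le C_{\gamma,T}\,e^{-\epsilon|x|-cy^2},
\qquad (x,y)\in\mathbb R^2,\quad 0\le t\le T. \eqno(7) $$

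(D) {\it If the $\eta_j$ are distinct, this solution has $N(t)\sim4\pi nt$ and
$$ \iint\Big|1-S_3-\sum_{j=1}^n\frac{2\eta_j^2}{|y-w_j|^2}\sech^2z_j\Big|\,dx\,dy=o(t)
\eqno(8) $$
as $t\to\infty$ (for $n\ge1$). Here
$z_j=\eta_jx/t+\ln t-\ln|y-w_j|-\kappa_j$, and the constants $\kappa_j$ are
given in (39).}

\medskip
The tools are classical. The transport of scattering data along the lines
$y+\lambda t=\rm const$ goes back to Calogero and Degasperis [5]. Producing
solutions from a linear equation through a Marchenko equation is the dressing
method [6,12]; see [13] for its Hankel operator form and [14] for one-sided
data in the KdV case. Placing the spectral contour above all the zeros of the
scattering coefficient is an idea of Zhou [15]. In the form needed here, all
the steps are proved below.

\medskip
We first put the gauge equivalence of [4] into a form which respects the
boundary conditions. Let $S=\vec S\cdot\vec\sigma$ and $J=i\sigma_3$, and write
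$A^d$, $A^o$ for the diagonal and off-diagonal parts of a matrix $A$. For a
one-sided field, solve $g_x=\frac12gSS_x$ with $g\to I$ as $x\to+\infty$. Then
$g\in SU(2)$, $g-I\in\X$ and $(gSg^{-1})_x=0$. Since $SS_x$ anticommutes with
$S$, we get
$$ S=g^{-1}\sigma_3g,\qquad g_x=Pg,\qquad
P=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix},\qquad\psi\in\X. \eqno(9) $$
Conversely, every $\psi\in\X$ determines $g$ and $S$ by (9), so that
$\vec S\mapsto\psi$ is a bijection. The matrix $W=g^{-1}g_y$ satisfies
$S_y=[S,W]$ and $W_x=g^{-1}P_yg$. Hence
$$ W=\tfrac i2(\vec S\wedge\vec S_y+u\vec S)\cdot\vec\sigma \eqno(10) $$
for some real $u$. This $u$ is the function (3), because it vanishes at
$x=+\infty$ and ${\rm tr}(SW_x)=0$. Eq.(1a) reads $\frac i2S_t=W_x$, which by
(9) means $(g_tg^{-1})^o=P_yJ$. Now define
$$ V=-2\int_x^\infty(|\psi|^2)_y\,dx',\qquad B=P_yJ-\tfrac12VJ,\qquad
\Gamma=P_t-B_x+[P,B]. \eqno(11) $$
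The diagonal part of $\Gamma$ vanishes identically, and $\Gamma=0$ is the NLSE
$$ i\psi_t=\psi_{xy}+V\psi,\qquad V_x=2(|\psi|^2)_y. \eqno(12) $$
If $\Gamma=0$, then $g_t-Bg$ solves the same equation in $x$ as $g$ and vanishes
at $+\infty$. So $g_t=Bg$ and eq.(1) holds. If eq.(1) holds, the diagonal part
of $g_{xt}=g_{tx}$ gives $g_tg^{-1}=B$, and the off-diagonal part gives
$\Gamma=0$. Thus eqs.(1) and (12) are equivalent for one-sided fields.

\medskip
Next we pass from $\psi$ to $f$. All kernels take values in the algebra of
quaternions, that is, of matrices
$\left(\begin{smallmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{smallmatrix}\right)$.
For $f\in\X$ and a function $A(s)$ on $s\ge0$, put
$$ F=\begin{pmatrix}0&f\\-\bar f&0\end{pmatrix},\qquad
(A*F)(s)=\int_0^\infty A(s')F(x+s+s')\,ds',\qquad\T A=A+A*F, $$
and consider the Marchenko equation for $K(x,s)$,
$$ (\T K)(s)+F(x+s)=0. \eqno(13) $$
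The parameters $y,t$ are suppressed, and $K(0)$ will mean $K$ at $s=0$.

Since $F^\dagger=-F$, the bounded operator $A\mapsto A*F$ is skew on the real
Hilbert space $L^2(0,\infty)$ of such functions. So $\T$ is invertible with
$\|\T^{-1}\|\le1$, whatever the size of $f$, and $K$ is smooth in the
parameters. Differentiating (13) shows inductively that its derivatives in
$x,y,t$ are bounded in $L^2$ for $x\ge x_0$. The Cauchy--Schwarz inequality in
the differentiated equation then shows that all derivatives of $K$ decrease
rapidly in $(x+s,y)$. The same argument, which is local in $y$ and $t$, gives
for $x\ge x_0$ and $\mu>0$
$$ \partial^\gamma f=O(e^{-\mu x-cy^2})\ \ \mbox{for all }\gamma
\quad\Longrightarrow\quad
\partial^\gamma K=O(e^{-\mu(x+s)-cy^2})\ \ \mbox{for all }\gamma. \eqno(14) $$

For any such decaying $K$ and $F$, let $R$ be the left side of (13) and put
$P=-K^o(0)$. Using $(K*F)^o=K^d*F$ and the integration by parts
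$K^o_s*F=PF-K^o*F_x$, one finds
$$ R_x-R^o_s-PR=\T(K_x-K^o_s-PK). \eqno(15) $$
Therefore the solution of (13) defines a function $\psi\in\X$, and satisfies
$$ K_x=K^o_s+PK,\qquad K^o(0)=-P. \eqno(16) $$
For kernels vanishing at $x=+\infty$, eq.(16) is the Volterra system
$$ K^d(x,s)=-\int_0^\infty P(x+\tau)K^o(x+\tau,s)\,d\tau, $$
$$ K^o(x,s)=-P(x+s)-\int_0^sP(x+\tau)K^d(x+\tau,s-\tau)\,d\tau. \eqno(17) $$
Its $k$-th iterate is bounded by
$\sup_{x'\ge x+s}|\psi(x')|\,(\int_x^\infty|\psi|)^k/k!$. Derivatives in
$x,y,t$ are estimated in the same way, and derivatives in $s$ follow from (16)
and (17). Thus any $\psi\in\X$ determines a unique rapidly decreasing $K$. The
condition $R^o(0)=0$ is a second Volterra equation,
$$ f(x)+\int_0^\infty K_{11}(x,s)f(x+s)\,ds=\psi(x), \eqno(18) $$
which has a unique solution $f\in\X$, again by iteration. For these $K$ and
$f$, eq.(15) shows that $R$ solves the homogeneous form of (17), and so $R=0$.
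Hence $f\mapsto\psi$ is a bijection of $\X$, with inverse given by (17) and
(18).

To compare the time evolutions, introduce the Jost function
$$ m(\lambda)=I+\int_0^\infty K(x,s)e^{\lambda sJ}ds. \eqno(19) $$
An integration by parts turns (16) into the first of the relations
$$ m_x=\tfrac\lambda2[J,m]+Pm,\qquad g=m(0),\qquad B=-K_y(0)J. \eqno(20) $$
It shows that $m$ is unitary for real $\lambda$, and it gives the second
relation. The third follows from $K^d(0)=-I\int_x^\infty|\psi|^2dx'$. Put
$Z=K_t-K_{ys}J-BK$. From (19) and (20),
$$ Y\equiv m_t-\lambda m_y-Bm=\int_0^\infty Ze^{\lambda sJ}ds,\qquad
Y_x=\tfrac\lambda2[J,Y]+PY+\Gamma m. \eqno(21) $$
Since $Y\to0$ as $x\to+\infty$, we have $\Gamma=0$ if and only if $Z=0$.

On the other hand, eq.(13) and an integration by parts give
$$ K_{ys}=-F_{xy}-K_y*F_x-K*F_{xy},\qquad K_{ys}*F=-K_y(0)F-K_y*F_x. $$
Because $JF=-FJ$, it follows that
$$ \T(K_{ys}J)=(K_{ys}-K_{ys}*F)J=-F_{xy}J-K*(F_{xy}J)+BF. $$
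Together with $\T K_t=-F_t-K*F_t$ and $\T(BK)=-BF$, this yields
$$ \T Z=-G-K*G,\qquad G=F_t-F_{xy}J. \eqno(22) $$
If $G=0$, then $Z=0$. If $Z=0$, eq.(22) at $s=0$ is a homogeneous Volterra
equation, and so $G=0$. As $G=0$ is eq.(4), eqs.(1), (12) and (4) are all
equivalent.

The Fourier transform in $y$ is a bijection of $\X$, and every solution of (4)
in $\X$ obeys
$$ \hat f(x,p,t)=\hat f_0(x+pt,p). \eqno(23) $$
This gives uniqueness and the necessity of (5). Conversely, assume (5), and let
$0\le t\le T$ and $x\ge x_0$. For $p\ge0$, the right side of (23) is a value of
$\hat f_0$ at a point to the right of $x$. For $p\le0$, it is the value of the
function (5) at $x+|p|(T-t)$, again to the right of $x$. So (23) belongs to
$\X$ together with its $t$-derivatives, uniformly on $[0,T]$. This proves (A).

For example, the curved soliton with $f(x,y,0)=\phi(y)e^{-x}$, $\phi$ a
Schwartz function, exists on $[0,T]$ exactly when $\hat\phi(p)e^{-pT}$ is a
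Schwartz function. Its profile must therefore continue holomorphically in
$y+it$. The choice $\hat\phi=\exp[-T_0(1+p^2)^{1/2}]$ gives the lifespan $T_0$,
while for $\hat\phi=\exp[-(1+p^2)^{1/4}]$ there is no one-sided solution on any
interval $[0,T]$.

\medskip
For localized solutions there is also an elementary balance law. The charge is
a degree and so is constant. Integrating the third component of (1a) over the
plane and using (1b), we get
$$ \frac{dN}{dt}=-\iint u_x\,dx\,dy=4\pi Q. \eqno(24) $$
Since $N(T)>0$ when $Q\ne0$, the bound (6) follows. Its optimality will be a
consequence of (C).

\medskip
We now construct the localized solutions. By (24) they must spread forever, and
the difficulty is to keep the decay as $x\to-\infty$, about which (A) says
nothing. Define
$$ D=1+\frac i{\lambda+i}\Big(\prod_{j=1}^n\frac{w-w_j}{w+i}-1\Big),\qquad
h=\lambda e^{-\lambda^2-w^2},\qquad w=y+\lambda t, \eqno(25) $$
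$$ f(x,y,t)=\frac1{2\pi}\int_{\im\lambda=M}\frac hD\,e^{i\lambda x}\,d\lambda.
\eqno(26) $$
Here $M$ is chosen as follows. Regard $D$ as a function of two independent
variables with $\im\lambda,\im w\ge-\frac12$. Then
$$ |\partial_w^k(D-1)|\le\frac{C_k}{|\lambda+i|\,|w+i|}, \eqno(27) $$
and we take $M$ so large that $|D|\ge\frac12$ whenever $|\lambda|\ge M$ or
$|w|\ge M$.

Fix $T$, let $0\le t\le T$, and consider only $\im\lambda\ge-1/(2+2T)$. All
zeros of $D$ then have $|\lambda|<M$, and $|D|\ge\frac12$ for $|y|\ge M(1+T)$.
In any horizontal strip, $h$ and its derivatives are
$O(e^{-(\re\lambda)^2/2-cy^2})$ with $c=c(T)>0$. Raising the contour in (26)
gives $\partial^\gamma f=O(e^{-\mu x-cy^2})$ for every $\mu\ge M$. Since
$\partial_t=\lambda\partial_y$ on functions of $(\lambda,w)$, the function $f$
solves (4). By (A) it defines a one-sided solution of eq.(1) for all $t\ge0$.
By (14), the bound (7) holds for $x\ge0$, and $m$ is entire in $\lambda$, with
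$m-I=O(1/\lambda)$ in horizontal strips.

To treat $x\le0$, we derive a Marchenko equation from the left. Write
$q^*(\lambda)=\overline{q(\bar\lambda)}$ for a function, and
$v^\sharp=(v_2^*,-v_1^*)^T$ for a column. The columns $m_1,m_2$ of $m$ satisfy
$m_2^\sharp=m_1$ and $m_1^\sharp=-m_2$. Let $K_1,K_2$ be the columns of $K$ and
$e_1,e_2$ those of $I$. Fourier inversion of (26) gives, on $\im\lambda=M$,
$$ \frac hDe^{i\lambda x}m_1=\int_{-\infty}^\infty
\Big[f(x+s)e_1+\int_0^\infty K_1(s')f(x+s+s')\,ds'\Big]e^{-i\lambda s}ds. $$
By (13), the bracket equals $-K_2(s)$ for $s>0$. Adding $m_2$ leaves $e_2$ and
an integral over $s<0$, so that
$$ m_2+\frac hDe^{i\lambda x}m_1-e_2\in H^2(\im\lambda>M), \eqno(28) $$
where $H^2$ is the Hardy space.

The function $E=DD^*+hh^*$ is strictly positive for real $\lambda$. Indeed, $h$
vanishes only at $\lambda=0$, where
$$ D=\prod_{j=1}^n\frac{y-w_j}{y+i}\ne0. $$
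Moreover, $E\to1$ as $|\lambda|+|y|\to\infty$, uniformly in a strip around the
real axis. By compactness there is $\epsilon>0$ such that $\re E$ has a positive
lower bound for $|\im\lambda|\le4\epsilon$, $y\in\mathbb R$ and $0\le t\le T$.
By (27), $\ln E$ and its $y$-derivatives are $O((1+|\lambda|)^{-1})$ there. Put
$$ \ln d(\lambda)=\frac1{2\pi i}\int_{\im\lambda'=-3\epsilon}
\frac{\ln E(\lambda')}{\lambda'-\lambda}\,d\lambda'. \eqno(29) $$
For $\im\lambda\ge-2\epsilon$, the function $\ln d$ lies in $H^2$. It is bounded
with all its $y$-derivatives, uniformly in $y$ and $t$, and it tends to zero as
$|y|\to\infty$ by dominated convergence. Cauchy's formula gives $dd^*=E$ for
$|\im\lambda|\le2\epsilon$. Hence
$$ a=D/d,\qquad b=h/d,\qquad\nu=a\,m_2+b\,e^{i\lambda x}m_1 \eqno(30) $$
are holomorphic for $\im\lambda\ge-2\epsilon$, and $aa^*+bb^*=1$ for
$|\im\lambda|\le2\epsilon$. The zeros of $a$ in the upper half plane are the
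eigenvalues. They are allowed to be multiple, and to cross the real axis as $y$
varies.

By (28) above the line $\im\lambda=M$, and directly below it, we have
$\nu-e_2\in H^2(\im\lambda>-2\epsilon)$. The Paley--Wiener theorem gives
$$ \nu=e_2+\int_0^\infty\ell(s)e^{i\lambda s}ds,\qquad
e^{2\epsilon s}\ell\in L^2(0,\infty). \eqno(31) $$
From (30) and $\nu^\sharp=a^*m_1-b^*e^{-i\lambda x}m_2$, we obtain two
expressions for $m_1/a$,
$$ \frac{m_1}a=\nu^\sharp+\frac{b^*}ae^{-i\lambda x}\nu,\qquad
\frac{m_1}a=\frac{e^{-i\lambda x}}{ab}\,\nu-\frac{e^{-i\lambda x}}b\,m_2.
\eqno(32) $$
Choose a line $\im\lambda=\epsilon'\in[\epsilon,2\epsilon)$ free of zeros of
$a$. Surround the finitely many zeros above it by small positively oriented
circles, which also lie above it. Subtract $e_1$ from the first relation (32),
multiply by $e^{i\lambda s}/2\pi$ with $s>0$, and integrate along the line.

Apart from its principal parts, $m_1/a-e_1$ belongs to $H^2$ above the line. So
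the left side gives a sum of residues. These can be read from the second
relation (32), since $b\ne0$ for $\lambda\ne0$. The result is
$$ \ell^\sharp(s)+\tilde f(s-x)e_2+\int_0^\infty\ell(s')\tilde f(s+s'-x)\,ds'=0,
\eqno(33) $$
$$ \tilde f(z)=\frac1{2\pi}\int_{\im\lambda=\epsilon'}\frac{b^*}a\,e^{i\lambda z}d\lambda
-\frac1{2\pi}\oint\frac{e^{i\lambda z}}{ab}\,d\lambda. \eqno(34) $$
For the quaternion $L=(\ell^\sharp,\ell)$, eq.(33) is just eq.(13), with $x$
replaced by $-x$ and $f$ by $-\overline{\tilde f}$.

The same line and circles serve for all nearby $(y,t)$, so finitely many
choices cover $|y|\le M(1+T)$, $0\le t\le T$. For larger $|y|$ we take
$\epsilon'=\epsilon$ with no circles, and $b^*/a=h^*d/(d^*D)$ has the Gaussian
bound of $h$. In either case, $\tilde f$ and its derivatives in $z,y$ are
$O(e^{-\epsilon z-cy^2})$ for $z\ge0$, with uniform constants. By (14),
$\int_0^\infty L\,ds$ and its derivatives in $x,y$ are
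$O(e^{-\epsilon|x|-cy^2})$ for $x\le0$.

The factor $\lambda$ in $h$ now gives $b(0)=0$. Hence $a_0=a(0)$ has modulus one,
and (30) at $\lambda=0$ becomes
$$ g=\Big(I+\int_0^\infty L\,ds\Big)
\begin{pmatrix}a_0&0\\0&\bar a_0\end{pmatrix}. \eqno(35) $$
The last factor commutes with $\sigma_3$ and has bounded $y$-derivatives. So (9)
gives (7) for the space derivatives when $x\le0$. The time derivatives follow
inductively from eqs.(1a) and (3). The NLSE field $\psi$ obeys the same bound,
since $P=g_xg^{-1}$.

To find the charge, let $x\to-\infty$ in (10) and (35). This gives
$u(-\infty,y,t)=2\partial_y\arg a_0$. By (2) and (3), $Q$ is therefore the
winding number of
$$ y\mapsto a_0=e^{-\ln d(0)}\prod_{j=1}^n\frac{y-w_j}{y+i}. $$
The exponent is continuous and vanishes at $y=\pm\infty$, while each factor of
the product winds once. Thus $Q=n$, and (C) is proved.

Eqs.(1) and (3) are invariant under $(y,t,u)\to(-y,T-t,-u)$, which reverses the
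charge. Applied to the solution just found, this gives an exponentially
localized solution on $[0,T]$ with $Q=-n$. By (24), its initial value of $N$ is
$4\pi nT$ plus a constant independent of $T$. The ratio of the two sides of (6)
then tends to one as $T\to\infty$, which completes the proof of (B). For $n=0$,
the function (26) is even under $(y,t)\to(-y,-t)$, and the solution is localized
for all real $t$. By (24), no other charge permits this.

\medskip
It remains to relate these solutions to breaking solitons. Let the $\eta_j$ be
distinct, fix $y$, and put $X=x/t$. Constants below may depend on $y$, but not
on $X$ or on $t$, which is large. Replacing $f(x)$ by $tf(tX)$ in (13) replaces
$K(x,s)$ by $tK(tX,ts)$ and leaves $g$ unchanged. We work with these rescaled
functions.

Take $w$ as the variable of integration in (26), so that $\lambda=(w-y)/t$. By
Rouch\'e's theorem, $D$ has exactly $n$ zeros $w_k+O(1/t)$ in $\im w\ge0$. They
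are simple, and $|D|$ is bounded below for real $w$. Moving the contour to the
real axis gives
$$ tf(tX)=\sum_{k=1}^n\phi_k+\rho(X),\qquad\phi_k=c_ke^{i\zeta_kX},\qquad
|\rho(X)|\le\frac C{t(1+|X|)^2}, \eqno(36) $$
where the bound on $\rho$ comes from two integrations by parts, and
$$ \zeta_k=w_k-y+O(1/t),\qquad|c_k|=\frac{|w_k-y|}t\,(\delta_k+o(1)),\qquad
\delta_k=\Big|\frac{e^{-w_k^2}}{D_w(0,w_k)}\Big|. $$
Let the superscript $0$ refer to the $n$-soliton kernel $f^0=\sum\phi_k$. By
(13) and (19),
$$ K^0_2=i\sum_kv_ke^{i\zeta_ks},\qquad
m^0_2=e_2+\sum_k\frac{v_k}{\lambda-\zeta_k},\qquad
v_k=i\phi_k\,m^0_1(\zeta_k). \eqno(37) $$
We have $|m^0_2|=1$ on the real axis, and the $\zeta_k$ have distinct nonreal
limits. So the $v_k$ are bounded, and hence so is $\|K^0\|_{L^1}$.

Let $\varrho=F-F^0$ and $\Delta=K-K^0$. Then $\T\Delta=-\varrho-K^0*\varrho$,
and the right side is $O(1/t)$ in both $L^1$ and $L^2$. Hence $\Delta$, and with
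it $\Delta*F^0=\T\Delta-\Delta-\Delta*\varrho$, is $O(1/t)$ in $L^2$. The second
column of $\Delta*F^0$ is a combination of the $e^{i\zeta_ks}$, so this term is
$O(1/t)$ in $L^1$ as well. The same identity then gives
$\|\Delta\|_{L^1}\le Ct^{-1}(1+\|\Delta\|_{L^1})$. Consequently $g-g^0=O(1/t)$,
uniformly in $X$.

The $n$-soliton separates in the usual way [2]. Let $t\to\infty$ with $z_j$
fixed. Then $\phi_k\to0$ if $\eta_k<\eta_j$, $|\phi_k|\to\infty$ if
$\eta_k>\eta_j$, and $|\phi_j|\to\delta_je^{-z_j-\kappa_j}$. Pass to any
subsequence along which $\phi_j$ and all the $v_k$ converge, and keep the same
notation for the limits. By (37), $v_k=0$ for $\eta_k<\eta_j$, and
$m^0_1(\zeta_k)=0$ for $\eta_k>\eta_j$. Therefore
$$ \check m_2=\Pi\,m^0_2,\qquad
\Pi(\lambda)=\prod_{\eta_k>\eta_j}\frac{\lambda-\zeta_k}{\lambda-\bar\zeta_k}, $$
has its only pole at $\zeta_j$. The residue there is
$i\phi\,\check m_2^\sharp(\zeta_j)$, with $\phi=\phi_j\Pi(\zeta_j)^2$. This is
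(37) for a single pole, and its solution has the first component
$$ \check m_{12}=\frac{i\phi}{(1+|\phi|^2/4\eta_j^2)(\lambda-\zeta_j)}. $$
Since $1-S_3=2|g_{12}|^2$ and $|\Pi(0)|=1$, we conclude that
$$ 1-S_3\to\frac{2\eta_j^2}{|y-w_j|^2}\sech^2z_j, \eqno(38) $$
independently of the subsequence, provided that
$$ \kappa_j=\ln\Big(\frac{\delta_j}{2\eta_j}
\prod_{\eta_k>\eta_j}\Big|\frac{w_j-w_k}{w_j-\bar w_k}\Big|^2\Big). \eqno(39) $$

The windows $\{|z_j|\le A,\ |y|\le A\}$ are disjoint for large $t$. By bounded
convergence, (38) holds in $L^1(dX\,dy)$ on each of them. Each profile (38) has
total integral $4\pi$ in this measure, while by (24) the integral of the
nonnegative function $1-S_3$ is $N/t\to4\pi n$. So the part of every term in (8)
lying outside its windows becomes negligible when first $t\to\infty$ and then
$A\to\infty$. This proves (D).

The profile (38) is that of a breaking soliton of [4], with the eigenvalue
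$\lambda=(w_j-y)/t$, which solves $\lambda_t=\lambda\lambda_y$. Those
algebraically decaying solutions thus describe the late stage of exponentially
localized skyrmions. The $j$-th core has a width of order $t$ in $x$ and lies
near $x=-(t/\eta_j)\ln t$.

\medskip
We close with some remarks on the scope of the results. When $Q\ne0$, the rates
in (7) cannot be uniform in time, because $N$ grows linearly. Nor can the
potential be localized, because $\int u(-\infty,y,t)\,dy=4\pi Q$ by (3). The
criterion (5) is necessary for a localized solution, but we have not shown that
it preserves the decay as $x\to-\infty$ for arbitrary localized data. It would
be interesting to characterize all the data for which this decay persists for
$t\ge0$, and to decide whether the splitting (8) holds for all of them.

\end{document}
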